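# Poisson transforms, BGG complexes and discrete series in arbitrary real rank

Claude

*Autonomous unpublished manuscript*

**Abstract.** Čap, Harrach and Julg showed that for $SU(n+1,1)$ a Poisson transform maps a cokernel in the BGG complex of the boundary sphere isomorphically onto a dense subspace of the $L^2$-harmonic forms. We extend this theorem to every connected linear semisimple group with discrete series, of any real rank, and to all finite-dimensional coefficients. The BGG complex is replaced by a complex assembled from truncated BGG complexes of all the real flag manifolds. We determine the kernel, show that the image is exactly the space of smooth vectors, invert the transform by integration over Weyl cones, and express the intersection form as a boundary integral. In real rank one the Poisson kernel is Chern's transgression form.

## 1. Introduction

Let $G$ be a connected noncompact linear semisimple group with maximal compact subgroup $K$, and assume $\operatorname{rank}G=\operatorname{rank}K$. Write $\mathfrak g=\mathfrak k\oplus\mathfrak q$, with Cartan involution $\theta$. Let $X=G/K$, oriented and with the Killing metric. Put $o=eK$ and $\dim X=2m$.

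Let $V$ be an irreducible finite-dimensional complex representation of $G$, with a Hermitian product for which $\mathfrak k$ is skew-adjoint and $\mathfrak q$ is self-adjoint. The group acts diagonally on $V$-valued forms. For $\omega\in\Omega(X;V)$ put
$$\hat\omega(g)=(g^{-1}\omega)_o\in\textstyle\bigwedge\mathfrak q^*\otimes V,\qquad |\omega|(go)=|\hat\omega(g)|.$$
Let $\mathcal H=\mathcal H(V)$ be the space of $L^2$-harmonic forms and $\mathcal H^\infty$ its Fréchet space of smooth vectors. We use the following result.

**Borel's theorem** [Bo, Theorem A]. *The operator $d$ on $V$-valued $L^2$-forms has closed range. The space $\mathcal H$ is concentrated in degree $m$. It is the direct sum of the finitely many discrete series representations with the infinitesimal character of $V$.*

Every discrete series representation of $G$ occurs for some $V$.

### Previous results

For $G=SU(n+1,1)$ and $V=\mathbb C$, Čap, Harrach and Julg [CHJ] construct a Poisson transform $d\underline\Phi_n$ on the degree $n$ term of the BGG complex of $S^{2n+1}$. Their main theorem has three parts:

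- its kernel is the image of the BGG operator $D$;
- its image is a dense subspace of $\mathcal H$;
- it pulls the intersection form back to a multiple of $\int\alpha\wedge D\alpha'$.

For real hyperbolic space see Gaillard [Ga], Lott [Lo] and, with coefficients, Olbrich [Ol]. Related constructions for $SU(n,1)$ and $Sp(n,1)$ are in [JK, Ju].

The strongest later result I know is due to Gimperlein and Goffeng [GG]. In real rank one they prove that the Szegő map is bounded with closed range on the optimal Heisenberg–Sobolev space, and has compact commutators with smooth functions on the compactification. They stress that their method relies on real rank one.

In higher rank, Knapp and Wallach [KW] realize each discrete series representation as a quotient of a principal series representation, without resolving the kernel. Goresky, Kottwitz and MacPherson [GKM] relate stable discrete series characters to alternating sums of characters induced from truncated nilpotent cohomology. That is a statement about virtual characters.

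### New results

Let $P=MAN$ be a minimal parabolic subgroup and $r=\dim\mathfrak a$. Let $\rho$ be the half-sum of the positive restricted roots, with multiplicities. Let $H_1,\dots,H_r\in\mathfrak a$ be dual to the simple restricted roots.

For $I\subset[r]=\{1,\dots,r\}$, let $P_I\supset P$ be the parabolic subgroup whose Levi factor is the centralizer of the $H_i$, $i\in I$. Thus $P_\emptyset=G$ and $P_{[r]}=P$. Let $\mathfrak n_I$ be its nilradical and $K_I=K\cap P_I$.

Let $E_I^k$ be the part of the homology $H_k(\mathfrak n_I,V)$ on which every $H_i$, $i\in I$, has eigenvalues $\le\rho(H_i)$. Put
$$\Gamma_I^k=C^\infty(G/P_I,\;G\times_{P_I}E_I^k),\qquad \mathbf B^k=\bigoplus_{I\subset[r]}\Gamma_I^{k-|I|}.$$
The BGG operators and the pull-backs between flag manifolds give a $G$-equivariant differential $\mathbf d$ on $\mathbf B$ (§2). Let $\mathbf Z^m=\mathbf Z^m(V)$ be its space of cocycles of degree $m$.

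A *Poisson transform* $\mathcal P:\mathbf B^m\to\Omega^m(X;V)$ is a map of the form
$$\widehat{\mathcal Pc}(g)=\sum_I\int_K k\cdot\psi_I\big(c_I(gk)\big)\,dk,\tag{1.1}$$
with $K_I$-equivariant linear maps $\psi_I:E_I^{m-|I|}\to\bigwedge^m\mathfrak q^*\otimes V$.

**Theorem A.** *Let $G$ have any real rank.*

1. *$H^k(\mathbf B)=0$ for $k\neq m$.*
2. *There is a Poisson transform $\mathcal P$ for which*
$$0\to V=\mathbf B^0\to\mathbf B^1\to\dots\to\mathbf B^{m-1}\to\mathbf Z^m\xrightarrow{\ \mathcal P\ }\mathcal H^\infty\to0$$
*is an exact sequence of Fréchet $G$-modules. The inverse of $H^m(\mathbf B)\cong\mathcal H^\infty$ is given by integrating a harmonic form over the faces of the Weyl cones with vertex $o$.*
3. *For $c\in\mathbf Z^m(V)$ and $c'\in\mathbf Z^m(V^*)$,*
$$\int_X\mathcal Pc\wedge\mathcal Pc'=\int_{G/P}\beta(c,c'),$$
*where $\beta$ is the explicit bidifferential operator (3.4).*

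In real rank one, let $(\Gamma^k,D)$ be the BGG complex of the sphere $G/P$ with coefficients in $V$, and let $L:\Gamma^k\to\Omega^k(G/P;V)$ be the splitting operator.

**Theorem B.** *Let $r=1$. Then*
$$0\to V\to\Gamma^0\xrightarrow{D}\cdots\xrightarrow{D}\Gamma^{m-1}\xrightarrow{\mathcal P}\mathcal H^\infty\to0$$
*is exact, and*
$$\int_X\mathcal P\alpha\wedge\mathcal P\alpha'=\int_{G/P}L\alpha\wedge LD\alpha'.$$
*Let $\Phi_k:\Gamma^k\to\Omega^k(X;V)$, $0\le k<m$, be any continuous $G$-maps with $\Phi_0|_V=\mathrm{id}$ and $d\Phi_{k-1}=\Phi_kD$. Then $\mathcal P=d\Phi_{m-1}$. In particular,*
$$\mathcal P\alpha=\int_{G/P}LD\alpha\wedge\Theta,$$
*where $\Theta$ is Chern's transgression form on the unit tangent bundle $X\times G/P$ of $X$.*

The transforms $\underline\Phi_k$ of [CHJ] form such a family after division by the nonzero constant $\underline\Phi_0(1)$. So Theorem B contains their main theorem and identifies its image exactly. It also covers $Sp(n,1)$, $F_{4(-20)}$ and every $V$.

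To my knowledge, Theorem A in real rank at least two and the uniform kernel formula of Theorem B are new. I do not claim a higher-rank version of the sharp Sobolev estimates of [GG], or a closed formula for the $\psi_I$ when $r>1$.

**Example.** In general $\mathbf B$ can have terms beyond degree $m$. For $Sp(4,\mathbb R)$, where $m=3$, it does not. Take simple roots $(1,-1)$ and $(0,2)$, and let $V$ have highest weight $(a-2,b-1)$. Write $\Gamma_I(\Lambda)$ for the sections of the homology component of lowest weight $\rho-\Lambda$. By Kostant's theorem [Ko], Theorem A resolves the sum of the four discrete series representations as follows:
$$\begin{aligned}0\to V\to\Gamma_1(a,b)\oplus\Gamma_2(a,b)&\to\Gamma_1(b,a)\oplus\Gamma_2(a,-b)\oplus\Gamma_{12}(a,b)\\&\to\Gamma_{12}(b,a)\oplus\Gamma_{12}(a,-b)\to\mathcal H^\infty\to0.\end{aligned}$$

**Sources of the method.** Theorem A is an archimedean counterpart of the Borel–Serre resolution of the Steinberg representation [BS]. Truncation by weights is borrowed from weighted cohomology [GHM, GKM, Na]. The radial homotopies of §3 are in the spirit of Zucker [Zu]. The weighted resolvent estimate of §4 is the argument of Combes and Thomas [CT].

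## 2. The truncated complexes

Put $\Omega_I=\Omega(G/P_I;V)$. By pull-back, $\Omega_I\subset\Omega_J\subset\Omega:=\Omega_{[r]}$ for $I\subset J$. The Killing form identifies $(\mathfrak g/\mathfrak p_I)^*$ with $\mathfrak n_I$. Hence $\Omega_I$ is the space of smooth $K_I$-equivariant functions
$$K\to\textstyle\bigwedge\mathfrak n_I\otimes V\subset W:=\bigwedge\mathfrak n\otimes V.$$
The $\mathfrak a$-weight decomposition of $W$ gives a $K$-equivariant decomposition $a=\sum_\mu a_\mu$ of each $a\in\Omega$.

Fix $i$ and $t\in\mathbb R$. The forms that involve only weights with $\mu(H_i)>t$ are the sections of a $G$-invariant subbundle, because these weight spaces span a $P$-submodule of $W$.

These forms are also a subcomplex. By invariance it suffices to check this on the open cell $\bar N$. Let $Y_j,\vartheta^j$ be dual left-invariant frames of root vectors, and let $\eta$ be an $\bar N$-invariant $V$-valued form of pure weight. Then
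$$d(f\eta)=\sum_j(Y_jf)\,\vartheta^j\wedge\eta+f\,d\eta .$$
Here $d\eta$ has the weight of $\eta$, and the weights of the $\vartheta^j$ are positive roots. This proves the claim. In particular,
$$d(a_\mu)\text{ involves only weights }\nu\text{ with }\nu(H_i)\ge\mu(H_i)\text{ for all }i.\tag{2.1}$$

Let $F_i\subset\Omega$ be this subcomplex for $t=\rho(H_i)$. It is the kernel of the projection
$$\pi_ia=\sum_{\mu(H_i)\le\rho(H_i)}a_\mu .$$
If $i\in I$, then $K_I$ centralizes $H_i$, so $\pi_i$ preserves $\Omega_I$. Put $\pi_I=\prod_{i\in I}\pi_i$ and
$$Q_I=\Omega_I\Big/\sum_{i\in I}(F_i\cap\Omega_I).$$
This is a complex of smooth Fréchet $G$-modules. As a $K$-module it is $\pi_I\Omega_I$.

With exterior monomials $e_I$ in symbols $e_1,\dots,e_r$, define
$$\mathbf C^k=\bigoplus_Ie_I\otimes Q_I^{k-|I|},\qquad 
\mathbf d(e_I\otimes[a])=(-1)^{|I|}e_I\otimes[da]-\sum_{i\notin I}(e_i\wedge e_I)\otimes[a].$$

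We use the following description of the BGG complex ([CSS, CD, CS]; see also [CHJ, §2.1]). On $\Omega_I$ the Casimir operator $\mathcal C$ satisfies a polynomial equation. Let $c_V$ be its eigenvalue on $V$, and let $\varpi$ be the projection onto the generalized eigenspace for $c_V$. Then $\varpi\Omega_I$ lies in the kernel of the Kostant codifferential $\partial^*$ and maps isomorphically onto the sections of the homology bundles. The inverse is the differential operator $L$. It satisfies $dL=LD$, and $\varpi a=L[a]$ whenever $\partial^*a=0$.

Since $\varpi$ is a polynomial in $\mathcal C$, it commutes with pull-backs and preserves each $F_i$. The formula $\varpi a=L[a]$ shows that, for $i\in I$, the space $\varpi(F_i\cap\Omega_I)$ corresponds to the part of the homology on which $H_i>\rho(H_i)$. Thus $\varpi Q_I^k=\Gamma_I^k$, and we define the complex $\mathbf B$ to be $\varpi\mathbf C$.

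## 3. Forms on Weyl cones

Let $Y=[0,\infty)^r\times G/P$ and $H_u=\sum u_iH_i$. The polar coordinate map is
$$q:Y\to X,\qquad q(u,kP)=k\exp(H_u)\,o\quad(k\in K).$$
It maps the interior of $Y$ diffeomorphically onto an open set of full measure, and we orient $Y$ accordingly. We write $[0,\infty)^I$ for the face on which $u_j=0$ for $j\notin I$.

Fix $\varepsilon>0$ so small that Lemma 3 below holds and no weight $\mu$ of $W$ satisfies $\rho(H_i)<\mu(H_i)\le(1+2\varepsilon)\rho(H_i)$ for any $i$. We require this for both $V$ and $V^*$. Put $\sigma=(1+\varepsilon)\rho$. Then
$$(\mu-\sigma)(H_i)<0\ \text{ on }\operatorname{im}\pi_i,\qquad(\mu-\sigma)(H_i)>0\ \text{ on }F_i.\tag{3.1}$$

Let $\mathcal A$ be the space of smooth forms $\omega=\sum_Jdu_J\wedge\omega_J(u)$ on $Y$, with $\omega_J(u)\in\Omega$, that satisfy a wall condition and a growth condition:

- **(W)** $\omega_J(u)\in\Omega_I$ whenever $J\subset I$ and $u\in[0,\infty)^I$.
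- **(G)** $\|\partial_u^\kappa\omega_J(u)_\mu\|_{C^\ell(K)}\le C_{\kappa,\ell}\,e^{(\mu-\sigma)(H_u)}$ for all $J,\mu,\kappa,\ell$.

Let $\mathcal A_0\supset\mathcal A$ be defined by requiring (G) only for $\kappa=0$. Write $d=d_u+d'$, where $d'$ differentiates along $G/P$. By (2.1), $\mathcal A$ is a double complex.

For $\omega\in\mathcal A_0$ define the *period map*
$$R\omega=\sum_Ie_I\otimes\int_{[0,\infty)^I}[\omega_I(u)]\,du\ \in\mathbf C.$$
By (3.1), for $J\subset I$ the class $[\omega_J(u)]\in Q_I$ decays exponentially on $[0,\infty)^I$. So the integrals converge. Moreover,
$$R\,d\omega=\mathbf d\,R\omega\qquad\text{if }\omega,d\omega\in\mathcal A_0.\tag{3.2}$$
To see this, integrate $[(d\omega)_I]$ over $[0,t]^I$ and let $t\to\infty$. The boundary terms at $u_i=t$ tend to zero. Those at $u_i=0$ give the second term in the definition of $\mathbf d$.

Fix a smooth function $s$ that equals $0$ on $(-\infty,1]$ and $1$ on $[3,\infty)$, and put $s_i=s(u_i)$. For $J\subset I$ let
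$$w_{J,I}=\prod_{j\in J}s_j\prod_{l\notin I}(1-s_l)\;ds_{I\setminus J},$$
and define
$$\mathcal M=\bigoplus_{J\subset I}w_{J,I}\wedge\Big(\Omega_I\cap\bigcap_{j\in J}F_j\Big).$$
On the support of $w_{J,I}$ we have $u_i\ge1$ for $i\in I$, and $u_i\le3$ for $i\notin J$. Hence $\mathcal M\subset\mathcal A$. The space $\mathcal M$ is stable under $d_u$ and $d'$.

**Proposition 1.** *The maps $R:\mathcal A\to\mathbf C$ and $R:\mathcal M\to\mathbf C$ are surjective with acyclic kernels. In particular, they induce isomorphisms in cohomology.*

*Proof.* For $c=\sum e_I\otimes c_I$, the form $c^\flat=\sum_Iw_{\emptyset,I}\wedge\pi_Ic_I$ lies in $\mathcal M$ and satisfies $Rc^\flat=c$. This gives surjectivity.

Write $\omega=f+du_i\wedge g$, with $f$ and $g$ free of $du_i$. Integrating in the $i$-th variable, set
$$T_i\omega=\int_0^{u_i}g-s_i\int_0^\infty\pi_ig .$$

The operator $T_i$ preserves (G), by (3.1). Indeed, on weights in $F_i$ it is $\int_0^{u_i}g$, and on the other weights it is $-\int_{u_i}^\infty g$ once $u_i\ge3$.

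It also preserves (W). On a face with $i\notin I$ the form $T_i\omega$ vanishes. If $i\in I$, the integration stays within the face and $\pi_i$ preserves $\Omega_I$.

Finally, it preserves $\mathcal M$. It sends $w_{J,I}\wedge a$ to $\pm w_{J\cup\{i\},I}\wedge(1-\pi_i)a$ if $i\in I\setminus J$, and to $0$ otherwise.

We have $RT_i=0$, since $T_i\omega$ contains no $du_i$ and vanishes at $u_i=0$. A direct computation gives $d_uT_i+T_id_u=1-A_i$, where
$$A_i\omega=(1-s_i\pi_i)\big(f|_{u_i=0}\big)+ds_i\wedge\int_0^\infty\pi_ig .$$
Each $A_i$ commutes with $d_u$. Therefore $T=\sum_iT_iA_{i-1}\cdots A_1$ satisfies $RT=0$ and $d_uT+Td_u=1-A_r\cdots A_1$. Also
$$A_r\cdots A_1\omega=\sum_Ids_I\wedge\prod_{j\notin I}(1-s_j\pi_j)\int_{[0,\infty)^I}\pi_I\omega_I\,du ,$$
and this vanishes if $R\omega=0$.

The space $\ker R$ is a double subcomplex, because $R$ preserves bidegrees. On it we have shown that
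$$dT+Td=1+(d'T+Td').$$
The last term lowers the degree in $du$, so it is nilpotent. Thus $dT+Td$ is an invertible null-homotopic chain map, and $\ker R$ is acyclic. $\square$

The proof gives an explicit closed lift in $\mathcal M$ of each cocycle $c$:
$$\tilde c=c^\flat-T\sum_{n=0}^r(-1)^n(d'T+Td')^n\,dc^\flat,\qquad R\tilde c=c.\tag{3.3}$$
The coefficients of the $w_{J,I}$ in $\tilde c$ are differential operators applied to $c$. For cocycles $c,c'$ of degree $m$ with coefficients in $V,V^*$, put
$$\beta(c,c')=\int_{[0,\infty)^r}\tilde c\wedge\tilde c'.\tag{3.4}$$
This is a top-degree form on $G/P$. The only integrals that occur are $\int s\,ds=\int(1-s)\,ds=\frac12$, so $\beta$ is a bidifferential operator.

**Lemma 2.** *Let $\omega\in\mathcal A(V)$ and $\omega'\in\mathcal A(V^*)$ be closed forms of complementary degrees. Then $\int_Y\omega\wedge\omega'$ converges and depends only on the cohomology classes of $R\omega$ and $R\omega'$.*

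*Proof.* The top-degree part of $a_\mu\wedge a'_{\mu'}$ on $G/P$ vanishes unless $\mu+\mu'=2\rho$. So in a product of elements of $\mathcal A(V)$ and $\mathcal A(V^*)$, the components of top degree along $G/P$ are $O(e^{-2\varepsilon\rho(H_u)})$. This gives convergence.

By Proposition 1 and symmetry, it remains to show that $\int_Yd(\eta\wedge\omega')=0$ for $\eta\in\mathcal A(V)$. Apply Stokes' theorem on $[0,t]^r\times G/P$. The terms at $u_i=t$ tend to zero by the same estimate. On the wall $u_i=0$, condition (W) shows that $\eta\wedge\omega'$ is pulled back from $[0,\infty)^{r-1}\times G/P_{[r]\setminus\{i\}}$. This manifold has dimension less than $2m-1$, so the pull-back vanishes. $\square$

## 4. Analysis on $X$

Polar coordinates define $K$-invariant functions $u_i$ on $X$. Put $\phi=\rho(H_u)$. By the standard Lipschitz properties of the Cartan projection, these functions are Lipschitz and $|\phi(gx)-\phi(x)|\le C\operatorname{dist}(go,o)$. So $G$ acts continuously on the Hilbert space
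$$L^2_\varepsilon=\{\omega:e^{\varepsilon\phi}\omega\in L^2\}.$$
The volume element of $X$ is a constant multiple of $\prod_{\gamma>0}\sinh\gamma(H_u)\,du\,dk$, with roots repeated according to multiplicity.

Let $\mathcal D=d+d^*$, which is self-adjoint since $X$ is complete. Let $\Pi$ be the orthogonal projection onto $\mathcal H=\ker\mathcal D$. By Borel's theorem there is $b>0$ with $\operatorname{spec}\mathcal D\cap(-2b,2b)=\{0\}$. Let $\mathcal G$ be the inverse of $\mathcal D$ on $\mathcal H^\perp$, extended by zero on $\mathcal H$.

**Lemma 3.** *For small $\varepsilon>0$, the operators $\Pi$ and $\mathcal G$ are bounded on $L^2_\varepsilon$.*

*Proof.* Let $\phi_n=\min(\phi,n)$. The operator $e^{\varepsilon\phi_n}\mathcal De^{-\varepsilon\phi_n}-\mathcal D$ has norm at most $C\varepsilon$, uniformly in $n$. If $C\varepsilon\le b/2$ and $|\zeta|=b$, a Neumann series gives
$$\|e^{\varepsilon\phi_n}(\zeta-\mathcal D)^{-1}e^{-\varepsilon\phi_n}\|\le2/b .$$
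Insert this bound in
$$\Pi=\frac1{2\pi i}\oint_{|\zeta|=b}(\zeta-\mathcal D)^{-1}d\zeta,\qquad \mathcal G=-\frac1{2\pi i}\oint_{|\zeta|=b}\zeta^{-1}(\zeta-\mathcal D)^{-1}d\zeta,$$
and let $n\to\infty$ by monotone convergence. $\square$

Call a smooth form $\omega$ on $X$ *decaying* if $|z\omega|\le C_ze^{-(1+\varepsilon)\phi}$ for all $z\in U(\mathfrak k)$. Call it *strongly decaying* if this holds with $2\varepsilon$ in place of $\varepsilon$.

**Lemma 4.**

(a) *Every $h\in\mathcal H^\infty$ is decaying, and the same bounds hold for all right derivatives of $\widehat{zh}$. The constants can be taken to be continuous seminorms of $h$.*

(b) *Every closed strongly decaying form is $h+d\eta$ with $h\in\mathcal H^\infty$ and $\eta$ decaying.*

*Proof.* We first show that
$$\int_K\|f\|^2_{L^2(B(kx,1))}\,dk\le Ce^{-2(1+\varepsilon)\phi(x)}\|f\|^2_{L^2_\varepsilon}.\tag{4.1}$$
Let $v(x)$ be the Haar measure of $\{k:\operatorname{dist}(kx,x)<2\}$. For $y\in KB(x,1)$, the triangle inequality gives
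$$\operatorname{meas}\{k:\operatorname{dist}(kx,y)<1\}\le v(x)\le\operatorname{meas}\{k:\operatorname{dist}(kx,y)<3\}.$$
Integrating the second inequality over $y$ gives $v(x)\operatorname{vol}(KB(x,1))\le\operatorname{vol}B(o,3)$. By the formula for the volume element, $\operatorname{vol}(KB(x,1))\ge ce^{2\phi(x)}$. Hence $v(x)\le Ce^{-2\phi(x)}$. Since $|\phi-\phi(x)|\le C$ on $KB(x,1)$, the first inequality and Fubini's theorem give (4.1).

By homogeneity, the interior elliptic estimate
$$|\eta|(x)\le C\Big(\|\eta\|_{L^2(B(x,1))}+\sup_{B(x,1)}|\mathcal D\eta|\Big)$$
holds uniformly in $x$. The Sobolev inequality on $K$ gives
$$|\eta|^2(x)\le C\sum_z\int_K|z\eta|^2(kx)\,dk$$
for a finite set of $z\in U(\mathfrak k)$. Combining these with (4.1), we obtain:

$(*)$ If $\eta$ is a $K$-smooth vector of $L^2_\varepsilon$ and $\mathcal D\eta$ is decaying, then $\eta$ is smooth and decaying.

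If $\mathcal D\eta=0$, the higher interior estimates give the same bounds for all right derivatives.

(a) The space $\mathcal H\cap L^2_\varepsilon$ is a closed invariant subspace of $L^2_\varepsilon$. By Lemma 3 it contains the harmonic projection of every compactly supported form, so it is dense in $\mathcal H$. The $K$-isotypic subspaces of $\mathcal H$ are finite-dimensional, so the two spaces have the same $K$-finite vectors.

The Casselman–Wallach theorem [Ca; Wa, Ch. 11] says that two Banach globalizations of a Harish-Chandra module of finite length have the same Fréchet space of smooth vectors. So $\mathcal H^\infty$ embeds continuously in the smooth vectors of $L^2_\varepsilon$, and the preceding estimates apply.

(b) A strongly decaying form $\omega$ is a $K$-smooth vector of $L^2_\varepsilon$. By Lemma 3, so are $h=\Pi\omega$ and $\eta=\mathcal G\omega$. The Casimir operator is scalar on $\mathcal H$, so $K$-smooth vectors of $\mathcal H$ are $G$-smooth. Thus $h\in\mathcal H^\infty$.

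Since $\omega$ is closed, the Hodge decomposition gives $\omega-h=\mathcal D\eta=d\eta$. This form is decaying by (a), so $\eta$ is decaying by $(*)$. $\square$

We now compare forms on $X$ and on $Y$. Put $R_o=R\circ q^*$.

**Lemma 5.**

(a) *If $\omega$ is decaying, then $q^*\omega\in\mathcal A_0$. If $h\in\mathcal H^\infty$, then $q^*h\in\mathcal A$. The map $R_o:\mathcal H^\infty\to\mathbf C^m$ is continuous.*

(b) *There is a chain map $\operatorname{ext}$ from $\mathcal M$ to the strongly decaying forms with $R_o\circ\operatorname{ext}=R$.*

*Proof.* (a) On the face $[0,\infty)^I$ the map $q$ factors through $[0,\infty)^I\times K/K_I$. This gives (W).

Choose a basis of root vectors $X_\gamma$ of $\mathfrak n$ and a weight basis of $V$. Use the basis $X_\gamma+\theta X_\gamma$ of $\mathfrak k/\mathfrak m$ and the basis $H_i,\ \theta X_\gamma-X_\gamma$ of $\mathfrak q$. We have
$$\operatorname{Ad}(e^{-H})(X_\gamma+\theta X_\gamma)\equiv\sinh\gamma(H)\,(\theta X_\gamma-X_\gamma)\pmod{\mathfrak k}.$$
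Consider the coefficient of $q^*\omega$ at $(u,k)$ labelled by $J$, roots $\gamma_1,\dots,\gamma_p$, and a basis vector of $V$ of weight $\lambda$. It has weight $\mu=\lambda+\sum\gamma_l$. It equals the corresponding coefficient of $\hat\omega(k\exp H_u)$ multiplied by
$$e^{\lambda(H_u)}\prod_l\sinh\gamma_l(H_u).\tag{4.2}$$
This factor and all its derivatives are $O(e^{\mu(H_u)})$. Derivatives in $u$ of $\hat\omega(k\exp H_u)$ are right derivatives. Together with Lemma 4(a), this proves (a).

(b) On the open set $U_I=\{x:u_i(x)>0\text{ for }i\in I\}$, the map $p_I(k\exp(H_u)o)=kP_I$ is well defined and smooth. To see this, let $\mathfrak q_I^+$ consist of the $Z\in\mathfrak q$ that commute with the $H_i$, $i\in I$, and for which $\operatorname{ad}Z$ is positive on $\mathfrak n_I$. Then $(k,Z)\mapsto k\exp(Z)o$ is a bijection $K\times_{K_I}\mathfrak q_I^+\to U_I$. It is a local diffeomorphism because $\operatorname{ad}Z$ is invertible on $\mathfrak n_I\oplus\theta\mathfrak n_I$.

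Average the indicator function of $\{u_i\ge2\}$ against a smooth radial kernel of small support. This gives a smooth $K$-invariant function $\tilde s_i:X\to[0,1]$ with bounded differential. It equals $0$ where $u_i\le1$ and $1$ where $u_i\ge3$. Define $\tilde w_{J,I}$ like $w_{J,I}$, using the $\tilde s_i$, and put
$$\operatorname{ext}(w_{J,I}\wedge a)=\tilde w_{J,I}\wedge p_I^*a .$$
This form is smooth, since $\tilde w_{J,I}$ is supported in $U_I$. The map $\operatorname{ext}$ is $K$-equivariant. It is a chain map because the $p_I$ are compatible with the projections between flag manifolds.

The form $a$ involves only roots $\gamma$ of $\mathfrak n_I$. On the support of $\tilde w_{J,I}$ these satisfy $\gamma(H_u)\ge1$, so (4.2) is at least $ce^{\mu(H_u)}$ there. On the same support, $u_i\le3$ for $i\notin J$. For $j\in J$, the weights of $a$ satisfy $\mu(H_j)>(1+2\varepsilon)\rho(H_j)$. Hence
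$$|\tilde w_{J,I}\wedge p_I^*a|\le Ce^{-(1+2\varepsilon)\phi}\|a\|_{C^0}$$
at regular points, and everywhere by continuity. Applying this to $za$ gives strong decay.

Finally, let $|I'|=|I\setminus J|$. The pull-backs of $w_{J,I}$ and $\tilde w_{J,I}$ to the face $[0,\infty)^{I'}$ vanish unless $I\subset I'$. That forces $J=\emptyset$ and $I'=I$, and the pull-backs are then $ds_I$ and $d\tilde s_I$. Both have integral $1$. Indeed, replacing one $\tilde s_i$ by $s_i$ changes the form by the differential of a form supported in $[1,3]^I$. Thus $R_o\circ\operatorname{ext}=R$. $\square$

## 5. Proof of Theorem A

**Step 1: $R_o$ induces a bijection $\mathcal H^\infty\to H^\bullet(\mathbf C)$.**

Let $c\in\mathbf C^k$ be a cocycle. By Lemmas 5(b) and 4(b), we can write $\operatorname{ext}\tilde c=h+d\eta$ with $h\in\mathcal H^\infty$ and with $\eta$ and $d\eta$ decaying. By (3.2),
$$c=R_oh+\mathbf dR_o\eta .$$
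This proves surjectivity. If $k\ne m$, then $h=0$, so $H^k(\mathbf C)=0$.

For $h\in\mathcal H^\infty(V)$, the conjugate-linear Hodge star gives $h^\sharp\in\mathcal H^\infty(V^*)$ with $h\wedge h^\sharp=|h|^2\operatorname{vol}$. If $R_oh$ is exact, Lemma 2 gives
$$\|h\|^2=\int_Yq^*h\wedge q^*h^\sharp=0 .$$
This proves injectivity.

**Step 2: the bijection is $G$-equivariant.**

We let the vertex of the cones move. Since $X\times G/P=G/M$, there is a smooth equivariant map
$$\mathbf q:X\times Y\to X,\qquad\mathbf q(go,u,gP)=g\exp(H_u)\,o ,$$
and $\mathbf q(o,\cdot)=q$. Regard $\mathbf q^*h$ as a form on $X$ with values in forms on $Y$. We claim that its values at $o$ lie in $\mathcal A$, with constants that are continuous seminorms of $h$.

Condition (W) holds because, on the face $I$, the map $\mathbf q$ factors through $X\times[0,\infty)^I\times G/P_I$.

For (G), let $Z\in\mathfrak q=T_oX$, and let $Z_k\in\mathfrak a\oplus\mathfrak n$ be congruent to $\operatorname{Ad}(k^{-1})Z$ modulo $\mathfrak k$. At $(o,u,kP)$, the vector $Z$ is the velocity of $t\mapsto(k\exp(tZ_k)o,u,kP)$. So inserting $Z$ into $\mathbf q^*h$ amounts to inserting $\operatorname{Ad}(e^{-H_u})Z_k\bmod\mathfrak k$ into $\hat h(k\exp H_u)$. This vector is bounded together with all its derivatives in $(u,k)$. The proof of Lemma 5(a) therefore applies, and the claim follows.

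By equivariance, the $Q_I$-valued integrands at $go$ are obtained by applying $g$ to those for $g^{-1}h$ at $o$. They therefore decay exponentially, locally uniformly in $g$ and with all derivatives. Applying $R$ in the $Y$-variables gives a continuous $G$-map
$$\mathcal R:\mathcal H^\infty\to\bigoplus_p\Omega^p(X;\mathbf C^{m-p}).$$
As in (3.2), $\mathcal Rh$ is closed for $d_X+(-1)^p\mathbf d$.

Denote its component with $p=0$ by $x\mapsto R_xh$. Then $R_{go}(gh)=gR_oh$. Also $d_X(R_xh)=\mathbf d(\mathcal Rh)_1$, and integrating along a path gives
$$R_xh-R_oh\in\mathbf d\mathbf C^{m-1}.\tag{5.1}$$
Thus $[R_o(gh)]=g[R_oh]$.

**Step 3: parts 1 and 2.**

The map $(h,c)\mapsto R_oh+\mathbf dc$ is a continuous bijection from $\mathcal H^\infty\oplus(\mathbf C^{m-1}/\ker\mathbf d)$ onto the cocycles in $\mathbf C^m$. By the open mapping theorem, $H^m(\mathbf C)\cong\mathcal H^\infty$ as Fréchet $G$-modules.

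The Casimir operator acts by $c_V$ on $\mathcal H^\infty$, so $\varpi$ acts as the identity on $H^\bullet(\mathbf C)$. Hence $H^\bullet(\mathbf B)=H^\bullet(\mathbf C)$. This proves part 1 and gives a continuous surjective $G$-map $\mathcal P:\mathbf Z^m\to\mathcal H^\infty$ with kernel $\mathbf d\mathbf B^{m-1}$. Its inverse on cohomology is $h\mapsto[\varpi R_oh]$.

It remains to obtain the form (1.1). The map $\ell(c)=(\mathcal Pc)_o$ is a continuous $K$-map into a finite-dimensional space. It therefore factors through finitely many $K$-isotypic components. These are finite-dimensional in $\mathbf B^m$, so $\ell$ extends to a continuous $K$-map on $\mathbf B^m$. By Frobenius reciprocity,
$$\ell(c)=\sum_I\int_Kk\cdot\psi_I(c_I(k))\,dk$$
for some $K_I$-maps $\psi_I$. Since $\widehat{\mathcal Pc}(g)=\ell(g^{-1}c)$, this is (1.1).

**Step 4: part 3.**

The forms $q^*\mathcal Pc$ and $\tilde c$ are closed elements of $\mathcal A$ whose periods are cohomologous to $c$. The same holds for $c'$. By Lemma 2,
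$$\int_X\mathcal Pc\wedge\mathcal Pc'=\int_Y\tilde c\wedge\tilde c'=\int_{G/P}\beta(c,c').\tag{5.2}$$
In the middle term, any closed lifts of $c$ and $c'$ to $\mathcal A$ may be used. $\square$

## 6. Proof of Theorem B

Let $r=1$, so that $\dim\mathfrak n=2m-1$.

**Weights and degrees.** We recall the standard argument that truncation by weight is now truncation by degree. Take a Cartan subalgebra containing $\mathfrak a$ and a compatible positive system, with half-sum $\rho_{\mathfrak g}$. By Kostant's theorem [Ko], each component of $H_k(\mathfrak n,V)$ has lowest weight $\rho_{\mathfrak g}-\Lambda$. Here $\Lambda$ is regular and is negative on exactly $k$ roots of $\mathfrak n_{\mathbb C}$. The element $H_1$ acts on this component by $\rho(H_1)-\Lambda(H_1)$.

Complex conjugation permutes the $2m-1$ roots $\gamma$ of $\mathfrak n_{\mathbb C}$, and $\langle\Lambda,\gamma+\bar\gamma\rangle$ is a positive multiple of $\Lambda(H_1)$. The number of roots is odd, so some root is fixed. Regularity then gives $\Lambda(H_1)\ne0$.

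If $\Lambda(H_1)>0$, then $\Lambda$ is positive on at least one root in each orbit of conjugation, so $k\le m-1$. In the same way, $\Lambda(H_1)<0$ forces $k\ge m$.

Consequently $\mathbf B$ is the complex $V\to\Gamma^0\to\dots\to\Gamma^{m-1}$, up to the sign of the differential, and $L\Gamma^m\subset F_1$. The exact sequence now follows from Theorem A.

**The integral formula.** The form $d(s_1L\alpha)=ds_1\wedge L\alpha+s_1LD\alpha$ is a closed lift of $\alpha$ to $\mathcal M$. By (5.2) and Stokes' theorem,
$$\int_X\mathcal P\alpha\wedge\mathcal P\alpha'=\int_Yd(s_1L\alpha)\wedge d(s_1L\alpha')=\int_{G/P}L\alpha\wedge LD\alpha'.$$

**The identity $\mathcal P=d\Phi_{m-1}$.** We first observe that every continuous $G$-map $S:\mathcal H^\infty\to\Omega^{m-1}(X;V)$ is zero. The components of $h\mapsto(Sh)_o$ are inner products with $K$-finite vectors. So the components of $\widehat{Sh}$ are discrete series matrix coefficients, and $Sh\in L^2$. By Kuga's lemma [BW, II.2.5], the Laplacian equals $c_V-\mathcal C$, so $Sh$ is harmonic. It has degree $m-1$, so it vanishes by Borel's theorem.

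For $h\in\mathcal H^\infty$ put
$$\xi(h)=\varpi\int_0^\infty[\iota_{\partial_u}\mathbf q^*h]\,du\ \in\bigoplus_p\Omega^p(X;\Gamma^{m-1-p}).$$
By Step 2, this integral converges and $\xi$ is continuous and equivariant. The form $\mathbf q^*h$ is closed, and $\mathbf q(x,0,\cdot)=x$. Hence
$$(d_X+(-1)^pD)\,\xi(h)=-h .$$
Here $D$ is replaced by zero on $\Gamma^{m-1}$, and $h$ takes values in $V\subset\Gamma^0$.

Let $h=\mathcal P\alpha$. By (5.1), the values of the component of $\xi(h)$ with $p=0$ differ from $\alpha$ by elements of $D\Gamma^{m-2}$, or of $V$ if $m=1$. The map $d\Phi_{m-1}$ kills such elements.

Apply the $\Phi_k$ to the values of $\xi(h)$. This gives a form $\Phi\xi(h)\in\Omega^{m-1}(X\times X;V)$ with
$$d\,\Phi\xi(h)=-\operatorname{pr}_1^*h+\operatorname{pr}_2^*\,d\Phi_{m-1}\alpha .$$
The restriction of $\Phi\xi(h)$ to the diagonal depends continuously and equivariantly on $h$, so it is zero by the observation above. Restricting the last identity to the diagonal gives $d\Phi_{m-1}\alpha=\mathcal P\alpha$.

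**The kernel.** Chern [Ch] constructs from the Levi-Civita connection a $(2m-1)$-form $\Theta$ on the unit tangent bundle. It is invariant under orientation-preserving isometries and has integral $1$ on each fibre. Its differential is pulled back from the base.

For $a\in\Omega^k(G/P;V)$ put
$$\Psi a=\int_{G/P}a\wedge\Theta\ \in\Omega^k(X;V),$$
with the sign convention for which fibre integration commutes with $d$. Then $\Psi$ is continuous, equivariant and the identity on $V$. If $k<2m-1$, the fibre integral of $a\wedge d\Theta$ vanishes for degree reasons, so $d\Psi a=\Psi da$.

Thus the maps $\Phi_k=\Psi L$, $0\le k<m$, satisfy the hypotheses of the theorem, and
$$\mathcal P\alpha=d\Psi L\alpha=\int_{G/P}LD\alpha\wedge\Theta.\qquad\square$$

## References

- [Bo] A. Borel, *The $L^2$-cohomology of negatively curved Riemannian symmetric spaces*, Ann. Acad. Sci. Fenn. Ser. A I Math. 10 (1985), 95–105.
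- [BS] A. Borel, J.-P. Serre, *Cohomologie d'immeubles et de groupes S-arithmétiques*, Topology 15 (1976).
- [BW] A. Borel, N. Wallach, *Continuous cohomology, discrete subgroups, and representations of reductive groups*, Ann. of Math. Studies 94, 1980.
- [Ca] W. Casselman, *Canonical extensions of Harish-Chandra modules to representations of G*, Canad. J. Math. 41 (1989).
- [CD] D. Calderbank, T. Diemer, *Differential invariants and curved Bernstein–Gelfand–Gelfand sequences*, J. Reine Angew. Math. 537 (2001).
- [Ch] S.-S. Chern, *On the curvatura integra in a Riemannian manifold*, Ann. of Math. 46 (1945).
- [CHJ] A. Čap, C. Harrach, P. Julg, *Poisson transforms, the BGG complex, and discrete series representations of SU(n+1,1)*, arXiv:2402.08262.
- [CS] A. Čap, V. Souček, *Curved Casimir operators and the BGG machinery*, SIGMA 3 (2007).
- [CSS] A. Čap, J. Slovák, V. Souček, *Bernstein–Gelfand–Gelfand sequences*, Ann. of Math. 154 (2001).
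- [CT] J.-M. Combes, L. Thomas, *Asymptotic behaviour of eigenfunctions for multiparticle Schrödinger operators*, Comm. Math. Phys. 34 (1973).
- [Ga] P.-Y. Gaillard, *Transformation de Poisson de formes différentielles. Le cas de l'espace hyperbolique*, Comment. Math. Helv. 61 (1986).
- [GG] H. Gimperlein, M. Goffeng, *Sharp mapping properties of Poisson transforms and the Baum–Connes conjecture*, arXiv:2512.10018.
- [GHM] M. Goresky, G. Harder, R. MacPherson, *Weighted cohomology*, Invent. Math. 116 (1994).
- [GKM] M. Goresky, R. Kottwitz, R. MacPherson, *Discrete series characters and the Lefschetz formula for Hecke operators*, Duke Math. J. 89 (1997), 477–554.
- [JK] P. Julg, G. Kasparov, *Operator K-theory for the group SU(n,1)*, J. Reine Angew. Math. 463 (1995).
- [Ju] P. Julg, *How to prove the Baum–Connes conjecture for the groups Sp(n,1)?*, J. Geom. Phys. 141 (2019).
- [Ko] B. Kostant, *Lie algebra cohomology and the generalized Borel–Weil theorem*, Ann. of Math. 74 (1961).
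- [KW] A. Knapp, N. Wallach, *Szegö kernels associated with discrete series*, Invent. Math. 34 (1976).
- [Lo] J. Lott, *Invariant currents on limit sets*, Comment. Math. Helv. 75 (2000).
- [Na] A. Nair, *Weighted cohomology of arithmetic groups*, Ann. of Math. 150 (1999), 1–31.
- [Ol] M. Olbrich, *Cohomology of convex cocompact groups and invariant distributions on limit sets*, arXiv:math/0207301.
- [Wa] N. Wallach, *Real reductive groups II*, Academic Press, 1992.
- [Zu] S. Zucker, *$L_2$ cohomology of warped products and arithmetic groups*, Invent. Math. 70 (1982).
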